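\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\begin{document}
\title{Proper Holomorphic Mappings at Singular Points of
Real-Analytic Boundaries.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f:D\to D'$ be a proper holomorphic map between bounded domains in
$\C^n$, $n\ge3$. Suppose that $\partial D$ is real-analytic with
arbitrary singularities, that $\partial D'$ is real-algebraic, possibly
singular, and satisfies a cone condition, and that both are of finite
type. We prove that the graph of $f$ is subanalytic, and that $f$ extends
as a meromorphic correspondence across every Segre nondegenerate boundary
point. An example shows that at a Segre degenerate point such an extension
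may not exist. Pseudoconvexity is not assumed.
\end{abstract}

\section{Definitions and Statement of Results.}

We say that a bounded semianalytic domain $D\subset\C^n$ has {\it analytic
boundary of finite type} if near every $p\in\partial D$ the boundary lies
in a set $M=\{\rho(z,\bar z)=0\}$, where $\rho$ is real-valued and
real-analytic, and $M$ contains no germ of a complex curve. Nothing is
required of $d\rho$, so $\partial D$ may have corners, cusps and any other
singularities. The boundary is {\it algebraic} if one polynomial $\rho$
serves for all $p$. The point $p$ is {\it Segre nondegenerate} if $\rho$
can be chosen so that, in addition, $\rho(\cdot,\bar p)\not\equiv0$. This
holds, for instance, if $M$ is a finite union of smooth hypersurfaces.

A holomorphic map $f$ on $D$ {\it extends as a meromorphic correspondence}
at $p$ if there is a ball $U\ni p$ such that on $D\cap U$ every component
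of $f$ satisfies a nontrivial polynomial equation with coefficients
holomorphic in $U$. At a singular point one cannot expect a single-valued
extension. For example, the image of the ball $\{|z_1-1|^2+|z'|^2<1\}$
under $(z_1^2,z')$ is mapped back onto the ball by $(\sqrt{z_1},z')$.

The subject of this paper is the behaviour of a proper holomorphic map at
the singular points of the boundary. A domain satisfies the {\it cone
condition} if each of its points is the vertex of a cone of fixed height
and aperture lying in the domain. Bounded Lipschitz domains have this
property.

\begin{theorem}\label{t1}
Let $D,D'\subset\C^n$, $n\ge3$, be bounded domains. Let $D$ have analytic
boundary of finite type, and let $D'$ have algebraic boundary of finite
type and satisfy the cone condition. Then the graph of every proper
holomorphic map $f:D\to D'$ is a subanalytic subset of $\C^n\times\C^n$.
\end{theorem}

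\begin{theorem}\label{t2}
Under the same assumptions, $f$ extends as a meromorphic correspondence at
every Segre nondegenerate point of $\partial D$.
\end{theorem}

Both statements are false in the plane, where the Riemann map of a lune
may involve an irrational power; see Kaiser \cite{k} for what remains true
there.

For smooth real-analytic boundaries, holomorphic extension of proper maps
was proved by Diederich and Pinchuk \cite{dp1} for $n=2$, and recently in
\cite{new} for all $n$. Strongly pseudoconvex generic corners were studied
by Forstneri\v c \cite{f}. If both boundaries are algebraic, Webster's
theorem \cite{w} applies as soon as $f$ is holomorphic near a smooth
boundary point, and singularities play no role. Continuation of germs from
an analytic source to an algebraic target was developed by Shafikov
\cite{s}, and then in \cite{hs}, \cite{sv} and \cite{ks}. In these papers
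the source is a smooth manifold. At a singular point of the source there
is a new obstruction.

\begin{theorem}\label{t3}
There are domains $D,D'\subset\C^3$ as in Theorem \ref{t1}, with $D'$
convex, and a biholomorphic map $f:D\to D'$ which is a homeomorphism of
the closures, is holomorphic near every boundary point but one, and does
not extend as a meromorphic correspondence at that point.
\end{theorem}

\noindent{\it Proof.} Let $\Lambda=\mathbb Z+i\mathbb Z$ and
$T=\C/\Lambda$. Choose distinct nonzero $s_1,s_2,s_3\in T$ with
$s_j\pm\bar s_k\ne0$ for all $j,k$. Let $1,h_1,h_2$ be a basis of the
elliptic functions with at most simple poles at the $s_j$. These functions
embed $T$ in $\mathbb P^2$, so we may assume $h_1'(0)=1$, $h_2'(0)=0$. For
small $\epsilon>0$ and $u\in\C^2$ put
$\varphi(u,\bar u)=2\epsilon\,{\rm Re}\,u_1-|u|^2$, and let
$$
D'=\{(s,u):\ |{\rm Re}\,s|<\varphi,\ |{\rm Im}\,s|<\varphi\},\qquad
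\Psi(s,u)=(u_1h_1(s)+u_2h_2(s),\,u).
$$
The domain $D'$ is convex and is bounded by four strictly pseudoconvex
quadrics. On $\overline{D'}$ we have $|u|\le2\epsilon$ and
$|s|\le3\epsilon|u_1|$, and $u_1$ vanishes only at the origin. The
$s$-derivative of the first component of $\Psi$ is therefore
$u_1(1+O(\epsilon^2))$. Hence $\Psi$ is injective on $\overline{D'}$ and
locally biholomorphic there except at $0$. Let $D=\Psi(D')$ and
$f=\Psi^{-1}$.

Write $z=(z_0,u)$, and let $\mathcal N\subset T\times\C^3$ be the closure
of $\{z_0=u_1h_1(s)+u_2h_2(s)\}$. Its projection to $\C^3$ is proper, and
is finite over $\C^3\setminus\{0\}$. Let $M$ be the set of those $z$ for
which there are $(s,z),(s',z)\in\mathcal N$ with
\begin{equation}\label{ex}
s+\bar s'\equiv\pm2\varphi(u,\bar u)\quad\mbox{or}\quad
s-\bar s'\equiv\pm2i\varphi(u,\bar u)\pmod\Lambda .
\end{equation}
The complexified relations define an analytic subset of
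$\mathcal N\times\overline{\mathcal N}$, the bar denoting conjugation. By
Remmert's theorem $M$ is real-analytic. It contains $\partial D$, and $D$
is the interior of its closure, so $D$ is semianalytic.

Suppose that $z(\tau)$ is a nonconstant holomorphic disc in $M$. On a
smaller disc one of the relations (\ref{ex}) holds with $s,s'$ holomorphic
in $\tau$. Applying $\partial_\tau\partial_{\bar\tau}$ we see that $u$ is
constant, and then so are $s$ and $s'$. Since $z_0$ is not constant, $s$
and $s'$ are among the $s_j$. For small $|u|$ this contradicts the choice
of the $s_j$. Thus $D$ has analytic boundary of finite type.

Finally, the first component $s(z)$ of $f$ is locally homogeneous of
degree zero. If it satisfied a polynomial equation with coefficients
holomorphic at $0$, then, separating homogeneous parts in $z$, we would
find a nonzero polynomial $q(s,z)$ vanishing on
$\{z_0=u_1h_1(s)+u_2h_2(s)\}$. For generic $z$ this gives infinitely many
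roots $s$, which is impossible. $\square$

\medskip

By a {\it face} of $D$ we mean a smooth real-analytic hypersurface which
is open in $\partial D$, together with a side of it contained in $D$. Any
open piece of a face is again a face. Properness and the cone condition
are used only to verify condition $(*)$ below, and we actually prove a
statement valid in any codimension.

\begin{theorem}\label{t4}
Let $D\subset\C^n$, $n\ge3$, have analytic boundary of finite type, let
$M'\subset\C^N$ be a real-algebraic set, and let $f:D\to\C^N$ be a bounded
holomorphic map. Suppose that
\begin{itemize}
\item[$(*)$] every face contains a point $a$ across which $f$ extends
holomorphically from the given side, the extension sends the face into
$M'$, and $M'$ contains no complex curves near $f(a)$.
\end{itemize}
Then the conclusions of Theorems \ref{t1} and \ref{t2} hold for $f$.
\end{theorem}

The assumption $n\ge3$ enters only through Lemma \ref{product}, and the
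theorems hold for $n=2$ whenever the conclusion of that lemma does. We do
not know whether Theorem \ref{t1} is true if $\partial D'$ is merely
analytic.

Section 2 fixes the notation. In Section 3 we attach to $f$ a meromorphic
object which continues along all paths in a dense open part of the
complexified boundary. Section 4 verifies $(*)$ for proper maps. Theorem
\ref{t2} is proved in Section 5. In Section 6 we show that three Segre
varieties lead from any point near a singularity to a fixed compact set of
nonsingular points. This gives Theorem \ref{t1} in Section 7.

\section{Background Material.}

We call a set {\it definable} if it is globally subanalytic. Bounded
subanalytic sets are definable, and so are meromorphic functions restricted
to relatively compact balls. We use the following facts, see \cite{dm}.
The class of definable sets is closed under first-order definitions. A
definable set is a finite union of cells on which given definable maps are
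continuous. From a definable family of nonempty sets one can choose points
definably. In a definable family the relation of lying in the same
connected component is definable, and the number of components is bounded.
Consequently, by the Crofton formula, the members of a bounded definable
family of $k$-dimensional sets have uniformly bounded $k$-volume. For
facts on complex analytic sets we refer to \cite{c}.

Let $p=0\in\partial D$. We may assume that the complexification
$\rho(z,w)$ is holomorphic and has no multiple factors near
$\overline B\times\overline B$, where $B$ is a ball centered at $0$. Put
$$
J=\det\begin{pmatrix}0&\rho_w\\ \rho_z&\rho_{zw}\end{pmatrix},\qquad
\M^\circ=\{(z,w)\in B\times B:\ \rho=0,\ J\ne0\},
$$
and let $\M$ be the closure of $\M^\circ$ in $B\times B$. Then
$S=\M\setminus\M^\circ$ is analytic and $\dim S\le2n-2$. The projections
$\pi(z,w)=z$ and $\pi^*(z,w)=w$ are submersions on $\M^\circ$. Their
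fibres are open parts of Segre varieties, and are tangent respectively to
$$
L_{jk}=\rho_{w_j}\partial_{w_k}-\rho_{w_k}\partial_{w_j},\qquad
L^*_{jk}=\rho_{z_j}\partial_{z_k}-\rho_{z_k}\partial_{z_j}.
$$
Since $J\ne0$, these fields and their brackets span $T\M^\circ$.

\begin{lemma}\label{product}
There are no complex hypersurfaces $H,H'$ through $0$ such that $\rho$
vanishes on $H\times H'$.
\end{lemma}

\noindent{\it Proof.} Otherwise $\{z\in H:\bar z\in H'\}$ is a complex
analytic subset of $M$ of dimension at least $n-2\ge1$. $\square$

\begin{lemma}\label{dich}
Let $f$ be as in Theorem \ref{t4}. Let $W\subset\C^n$ be a ball, and let
$\sigma$ be a holomorphic map from a neighborhood of $\overline W$ to $B$,
biholomorphic onto its image off a proper analytic subset $X$. Let $G$ be
one of the finitely many components of $W\cap\sigma^{-1}(D)$. Then either
\begin{itemize}
\item[(i)] $f\circ\sigma$ extends holomorphically from $G$ to $W$, or
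\item[(ii)] there is $\alpha\in(W\cap\partial G)\setminus X$ such that
$a=\sigma(\alpha)$ lies on a face whose side is contained in $\sigma(G)$,
the point $a$ is as in $(*)$, and $(a,\bar a)\in\M^\circ$.
\end{itemize}
\end{lemma}

\noindent{\it Proof.} If $W\cap\partial G$ has real dimension at most
$2n-2$, then it does not disconnect $W$ and is removable for bounded
holomorphic functions. This is case (i). Otherwise its image contains a
smooth hypersurface $\Gamma$ coming from $W\setminus X$. The totally real
manifold $\{(z,\bar z):z\in\Gamma\}$ has dimension $2n-1$, so it is not
contained in the singular locus of $\{\rho(z,w)=0\}$. After shrinking,
$d\rho\ne0$ on $\Gamma$, and locally $\Gamma=\partial D=M$. Thus $\Gamma$
is a face with a side in $\sigma(G)$. Its Levi form is somewhere
nondegenerate, for otherwise an open part of $\Gamma$ would be foliated by
complex manifolds. Apply $(*)$ to the part where $J\neq0$. $\square$

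\section{Continuation along Segre Varieties.}

Write $M'=\{P(z',\bar z')=0\}$ with one real polynomial $P$. Let
$\nu(z')$ be the vector of all monomials of degree at most $\deg P$, an
element of a coordinate space $V$. Then
$P(z',w')=\langle\nu(z'),\nu(w')\rangle$ for a bilinear form on $V$ with
$\overline{\langle u,v\rangle}=\langle\bar v,\bar u\rangle$.

The construction below is a linear version of the correspondence
$\{(w,w'):f(Q_w)\subset Q'_{w'}\}$ defined by Segre varieties, which is
continued in \cite{s}, and of the second reflection used in \cite{z} and
\cite{sv}. Polar pairs play the role of the complete correspondences of
\cite{s}.

Let $O\subset\M^\circ$ be a connected open set, or a germ of one, and let
$\mathcal K$ be the field of meromorphic functions on $O$. A subspace
$F\subset\mathcal K\otimes V$ has a unique basis in reduced echelon form.
We call its entries the {\it coordinates} of $F$. Let $\hat F$ be the
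smallest subspace containing $F$ and stable under the $L_{jk}$. It is
obtained from $F$ by at most $\dim V$ differentiations. Put
$$
R(F)=\{u\in\mathcal K\otimes V:\ \langle u,\hat F\rangle=0\}.
$$
This space is also stable under the $L_{jk}$. The derivative of a vector
of its echelon basis has zeros in all pivot positions, and so vanishes.
Thus the coordinates of $R(F)$ depend locally on $z$ only. If the
coordinates of $E$ depend on $z$ only, differentiation shows that
\begin{equation}\label{galois}
\langle E,F\rangle=0\iff E\subset R(F).
\end{equation}
The operation $R$ commutes with restriction. We define $R^*(E)$
symmetrically, using the $L^*_{jk}$; its coordinates depend on $w$ only.

\begin{definition}
$(E,F)$ is a polar pair if $E=R(F)$ and $F=R^*(E)$.
\end{definition}

Polarity is preserved by meromorphic continuation. Moreover:
\begin{itemize}
\item[(R)] the coordinates of $E$, and all their derivatives in $z$, are
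rational expressions in the derivatives of $\rho$ and of the coordinates
of $F$; the same holds with $E$ and $F$ interchanged.
\end{itemize}
Here derivatives of order zero are included, and derivatives in $z$ are
computed by the tangent fields
$\partial_{z_j}-(\rho_{z_j}/\rho_{w_k})\partial_{w_k}$. The expressions in
(R) remain valid under continuation.

\begin{lemma}\label{start}
Let $a$ be as in Lemma \ref{dich}(ii). There is a polar pair $(E,F)$ at
$(a,\bar a)$ such that the components of the germ of $f$ at $a$ are
algebraic over the field generated by the coordinates of $E$.
\end{lemma}

\noindent{\it Proof.} Let $E_0$ be spanned by $\nu(f(z))$, and let a bar
denote the conjugate germ, a function of $w$. Then
$\langle E_0,\bar E_0\rangle=0$ on $\M^\circ$. Put $F=R^*(E_0)$ and
$E=R(F)$. By (\ref{galois}), $E_0\subset E$ and
$F\subset R^*(E)\subset R^*(E_0)=F$, so the pair is polar. Further,
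$\bar E_0\subset F$ gives $\langle E,\bar E_0\rangle=0$. By conjugation
$\langle E_0,\bar E\rangle=0$. Hence $\bar E\subset F$, and
$\langle E,\bar E\rangle=0$.

Take $z\in M$ near $a$ at which the coordinates of $E$ are holomorphic.
By the last identity the complex algebraic set $\{z':\nu(z')\in E(z)\}$
lies in $M'$. Therefore $f(z)$ is an isolated point of it. In other words,
the projection of the algebraic variety $\{(\Pi,z'):\nu(z')\in\Pi\}$ to
the Grassmannian is quasi-finite at $(E(z),f(z))$. It is then generically
finite on the Zariski closure of the image of $(E,f)$, which is the
assertion. $\square$

\begin{lemma}\label{paths}
A germ of a polar pair continues meromorphically along every path in
$\M^\circ$.
\end{lemma}

\noindent{\it Proof.} If the path lies in a fibre of $\pi^*$, then the
germ $F(w)$ is already meromorphic near the whole path, and $R(F)$
continues $E$. Fibres of $\pi$ are treated in the same way.

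For general paths we retrace chains of Segre varieties, as in the theory
of Segre sets \cite{ber}. Fix $m_0\in\M^\circ$. Consider the maps
$\Phi_t=\exp(t_kY_k)\circ\dots\circ\exp(t_1Y_1)$, where the $Y_i$ are
among the fields $L,L^*$, for those $t\in\C^k$ for which the broken
trajectory from $m_0$ exists in $\M^\circ$. Choose $k$, the $Y_i$ and
$t^0$ so that the rank of $t\mapsto\Phi_t(m_0)$ at $t^0$ is as large as
possible. The image of a neighborhood of $t^0$ is a submanifold. All
$L,L^*$ are tangent to it, since otherwise one more factor would raise the
rank. So are their brackets, and the rank is $2n-1$.

By the implicit function theorem there are a connected neighborhood $O$ of
$m_0$ and a holomorphic map $t(m,m')$ on $O\times O$ with
$$
\Phi_{t(m,m')}(m)=\Phi_{t^0}(m'),\qquad t(m,m)=t^0 .
$$
Going along the first trajectory and back along the second we obtain a
path from $m$ to $m'$. It depends continuously on $m'$ and consists of
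arcs in fibres. A polar pair at $m$ continues along each of these paths,
and the resulting germs form a polar pair on $O$. For $m'=m$ the path
retraces itself, so we recover the given germ. Thus every polar pair at
any point of $O$ extends to $O$, and the lemma follows. $\square$

\section{Extension across Faces.}

In this section $f:D\to D'$ is as in Theorem \ref{t1}, and
$M'=\{P=0\}\supset\partial D'$. Fix a compact semialgebraic neighborhood
$K'$ of $\partial D'$ which meets no complex curve lying in $M'$. The use
of orders of contact and of the \L ojasiewicz inequality in the first
lemma follows \cite{new}.

\begin{lemma}\label{disc}
There are $C,\theta>0$ such that every holomorphic map $\phi$ of the unit
disc into $D'$ with $\phi(0)\in K'$ satisfies
$|\phi'(0)|\le C\sup|P\circ\phi|^\theta$.
\end{lemma}

\noindent{\it Proof.} By the minimum principle, the smooth hypersurface
$\{{\rm Re}\,z_0'=P^2\}\subset\C^{n+1}$ contains no complex curve through
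a point of $\{0\}\times(M'\cap K')$. Being real-analytic, it has finite
D'Angelo type at these points, and the type is locally bounded \cite{da}.
Hence for some $k$ the vanishing of the $k$-jet of $P\circ\phi$ at $0$
implies $\phi'(0)=0$, for any germ $\phi$ with $\phi(0)\in K'$. The
$k$-jets of our discs form a bounded set, so the \L ojasiewicz inequality
bounds $|\phi'(0)|$ by a positive power of the norm of the $k$-jet of
$P\circ\phi$. The derivatives of $P\circ\phi$ of order $k+1$ are uniformly
bounded near $0$, so by interpolation this norm is at most
$C\sup|P\circ\phi|^{1/(k+1)}$. $\square$

\begin{lemma}\label{strata}
A real-analytic set in an open subset of $\C^n$ which contains no complex
curves is a countable union of compact sets, each lying in a local complex
hypersurface or in a smooth Levi-nondegenerate real-analytic hypersurface.
\end{lemma}

\noindent{\it Proof.} By induction on the dimension it suffices to treat a
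connected submanifold $\Sigma=\{r_1=\dots=r_d=0\}$ off a proper analytic
subset. So we may assume that $\Sigma$ is CR. If it is not generic, it
lies locally in a complex hypersurface.

Let $\Sigma$ be generic. As in \cite{w2} and \cite{t}, consider the
conormal bundle $\Sigma^*=\{(z,\sum\xi_j\partial r_j):z\in\Sigma,\
\xi\in\mathbb R^d\}$. It is Lagrangian for ${\rm Re}\,\omega$, where
$\omega$ is the holomorphic symplectic form of $T^*\C^n$. Therefore the
kernel of the closed form ${\rm Im}\,\omega|_{\Sigma^*}$ is
$T\Sigma^*\cap iT\Sigma^*$. Where its dimension is constant, it is tangent
to a foliation by complex manifolds. The fibres of $\Sigma^*$ are totally
real, so the leaves project immersively to $\Sigma$. Hence they are
points, and ${\rm Im}\,\omega|_{\Sigma^*}$ is generically nondegenerate.

Nondegeneracy at $(z,\xi)$ means that the Levi form of $\sum\xi_jr_j$ is
nondegenerate on $T^c_z\Sigma$. Thus such a $\xi\ne0$ exists for all $z$
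outside a proper analytic subset. For large $C$ the hypersurface
$\sum\xi_jr_j+C\sum r_j^2=0$ contains $\Sigma$ and is Levi-nondegenerate
at $z$. $\square$

\begin{lemma}\label{faces}
The map $f$ satisfies $(*)$.
\end{lemma}

\noindent{\it Proof.} Let $\Gamma$ be a face with side $D^-$. By
properness any extension of $f$ sends $\Gamma$ to $\partial D'$, so only
the extension is in question. We may assume that $\Gamma$ is
Levi-nondegenerate. If $D^-$ is not strictly pseudoconvex, $f$ extends by
Lewy's theorem.

Otherwise, in a ball of radius $3\tau$ about a point of $\Gamma$, we have
$D^-=\{r<0\}$ with $r-\eta|z|^2$ plurisubharmonic for some $\eta>0$. For
$b\in\Gamma$ within distance $\tau$ of the center let
$$
\psi_b=\max(r-\eta|z-b|^2,\,-\eta\tau^2)
$$
on $D^-$, and $\psi_b=-\eta\tau^2$ elsewhere in $D$. This function is
negative and plurisubharmonic. So
$v_b(z')=-\max\{\psi_b(z):f(z)=z'\}$ is positive and superharmonic in
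$D'$, and on compact sets it is bounded away from zero uniformly in $b$.

The infimum of a positive superharmonic function over a ball decreases at
most by a fixed factor when the ball is doubled, provided the tripled ball
lies in the domain. Let $d'(z')={\rm dist}(z',\partial D')$. By the cone
condition $z'$ is joined to a fixed compact set by a chain of
$O(1+|\log d'(z')|)$ such balls. Hence $v_b\ge c\,d'^{\,\kappa}$ for some
$c,\kappa>0$. If $b$ is the point of $\Gamma$ nearest to $z\in D^-$ and
$d(z)=|z-b|$, we get
$$
c\,d'(f(z))^\kappa\le v_b(f(z))\le-\psi_b(z)\le C\,d(z).
$$
Since $|P|\le Cd'$, Lemma \ref{disc}, applied to $f$ on linear discs of
radius $d(z)/2$ about $z$, gives $|df(z)|\le C\,d(z)^{\theta/\kappa-1}$.
Thus $f$ is continuous up to a piece of $\Gamma$.

By Lemma \ref{strata} and Baire's theorem, a smaller piece is mapped into
a complex hypersurface or into a Levi-nondegenerate real one. The first
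case contradicts the boundary uniqueness theorem, since $f$ is open. In
the second case we apply the theorem of \cite{dp2}: a continuous CR map
between smooth real-analytic hypersurfaces of finite type in $\C^n$
extends holomorphically. $\square$

\medskip

From now on $f$ is any map as in Theorem \ref{t4}.

\section{Proof of Theorem \ref{t2}.}

Suppose that $\rho(\cdot,0)\not\equiv0$. By reality also
$\rho(0,\cdot)\not\equiv0$. By Lemma \ref{product} the set
$$
\{(\zeta,\eta):\ \rho(\zeta,0)=\rho(0,\eta)=\rho(\zeta,\eta)=0\}
$$
has dimension $2n-3$ at the origin. Choose a linear map
$\ell:\C^{2n}\to\C^{2n-3}$ and a small $\epsilon$ so that this set meets
$\ker\ell\cap\{|(\zeta,\eta)|\le\epsilon\}$ only at $0$. Then there is
$\delta>0$ such that for $|z|,|w|,|c|<\delta$ the system
\begin{equation}\label{chain}
\rho(\zeta,w)=\rho(\zeta,\eta)=\rho(z,\eta)=0,\qquad\ell(\zeta,\eta)=c
\end{equation}
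has no solutions with $|(\zeta,\eta)|=\epsilon$. For fixed $w$ and $c$ let
$Y_{w,c}$ be the set of its solutions with $|(\zeta,\eta)|<\epsilon$ and
$z\in U=\{|z|<\delta\}$. The projection $Y_{w,c}\to U$ is proper, hence
finite. There are $2n$ equations in $3n$ unknowns, so every irreducible
component of $Y_{w,c}$ has dimension $n$ and is a branched covering of
$U$.

Let $W\Subset U$ be a ball about $0$ such that $|(a,\bar a)|<\epsilon$ and
$|\ell(a,\bar a)|<\delta$ for $a\in W$. It is enough to find polynomial
equations for $f$ on each component $G$ of $D\cap W$, and to multiply
them. Apply Lemma \ref{dich} with $\sigma={\rm id}$. In case (i) there is
nothing to prove. In case (ii) let $(E,F)$ be given by Lemma \ref{start}.

Near $x_0=(\bar a,a,\bar a,a)$ the first three equations of (\ref{chain})
define a manifold $\mathcal C$ of points $(w,\zeta,\eta,z)$, whose three
projections to $\M^\circ$ are submersions. Consider the functions
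holomorphic on $O\times B^3$, for some neighborhood $O$ of $\bar a$, and
let $\mathcal K_0$ be the field generated by their germs on
$(\mathcal C,x_0)$. It contains the coordinates of $F(w)$ and their
derivatives. Applying (R) three times, we find that it contains those of
$E(\zeta)$, then of $F(\eta)$, and then of $E(z)$. By Lemma \ref{start},
each component $f_j$ therefore satisfies on $\mathcal C$, near $x_0$, an
equation
\begin{equation}\label{alg}
\sum_{k=0}^mg_k(w,\zeta,\eta,z)f_j(z)^k=0,
\end{equation}
where the $g_k$ are holomorphic on $O\times B^3$ and $g_m\not\equiv0$ on
$(\mathcal C,x_0)$.

Take $x_1\in\mathcal C$ near $x_0$ with $g_m(x_1)\ne0$. It lies on some
$Y_{w,c}$. Choose a local irreducible branch of this set at $x_1$, and let
$Y$ be the irreducible component containing the branch. Each $g_k|_Y$ is
integral over $\mathcal O(U)$, and (\ref{alg}) is a nontrivial equation on
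the branch. Hence $f_j$ is algebraic over $\mathcal O(U)$ on an open set
near $a$. By the uniqueness theorem the equation holds throughout $G$.
$\square$

\section{Chains of Segre Varieties.}

We now allow $0$ to be Segre degenerate. By Theorem \ref{t3} the covering
$Y$ used above need not exist. The next lemma replaces it.

A {\it chain} is a sequence $m,m_1,m_2,m_3$ in $\M^\circ$ such that
consecutive points lie in the same connected component of a fibre of
$\pi^*$, $\pi$ and $\pi^*$ respectively, the fibres being taken in
$\M^\circ$.

\begin{lemma}\label{escape}
There are $\delta>0$ and a compact definable set $K\subset\M^\circ$ such
that every $m\in\M^\circ$ with $|m|<\delta$ starts a chain which ends in
$K$.
\end{lemma}

\noindent{\it Proof.} Since $\M^\circ$ is exhausted by compact definable
sets, it suffices to prove the following. If $(z^j,w^j)\in\M^\circ$ tends
to $0$, then along a subsequence there are chains starting at these points
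whose ends converge to a point of $\M^\circ$.

Decompose $S$ into countably many connected complex manifolds, each mapped
by $\pi^*$ with constant rank onto a submanifold. Let $Z_1,Z_2,\dots$ be
those images which have dimension less than $n$. On the other pieces the
fibres have dimension at most $n-2$. Thus
\begin{equation}\label{thin}
\dim\{z:(z,\eta)\in S\}\le n-2\quad\mbox{for }\eta\notin\bigcup Z_i .
\end{equation}

{\it Step 1.} Let $A^j$ be the irreducible component through $z^j$ of the
hypersurface $\{z\in B:\rho(z,w^j)=0\}$. The points $z\in A^j$ with
$(z,w^j)\in\M^\circ$ form a dense connected subset of $A^j$. The volumes
of the $A^j$ are bounded, as recalled in Section 2. By Bishop's theorem a
subsequence converges to a hypersurface in $B$. Let $H$ be an irreducible
component of the limit which contains $0$. The sets
$$
H_i=\{z\in H:\ \rho(z,\cdot)\equiv0\mbox{ on }Z_i\}
$$
are analytic. Choose $\zeta\in H$ outside all those $H_i$ which differ
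from $H$. Then choose $\zeta^j\in A^j$ with $\zeta^j\to\zeta$ and
$(\zeta^j,w^j)\in\M^\circ$.

{\it Step 2.} In the same way, the components through $w^j$ of
$\{w\in B:\rho(\zeta^j,w)=0\}$ subconverge to a hypersurface. Let $H'$ be
an irreducible component of it through $0$, so that $\rho(\zeta,\cdot)=0$
on $H'$. We claim that $H'\not\subset\bigcup Z_i$. Otherwise, by Baire's
theorem, $H'$ shares an open piece with some $Z_i$. Then
$\rho(\zeta,\cdot)\equiv0$ on $Z_i$, and $H_i=H$ by the choice of $\zeta$.
It follows that $\rho$ vanishes on $H\times H'$, contrary to Lemma
\ref{product}. Choose $\eta\in H'\setminus\bigcup Z_i$, and points
$\eta^j\to\eta$ on the above components with
$(\zeta^j,\eta^j)\in\M^\circ$.

{\it Step 3.} The components through $\zeta^j$ of
$\{z\in B:\rho(z,\eta^j)=0\}$ subconverge to a hypersurface $H''\ni\zeta$
with $H''\times\{\eta\}\subset\M$. By (\ref{thin}) there is $\xi\in H''$
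with $(\xi,\eta)\in\M^\circ$. Choosing $\xi^j\to\xi$ on these components
completes the chains. $\square$

\medskip

From now on $\delta$ and $K$ are as in Lemma \ref{escape}.

\begin{lemma}\label{definable}
Let $\Omega\subset B$ be a definable simply connected domain, and let
$m:\Omega\to\M^\circ$ be a continuous definable map with $\pi(m(c))=c$ and
$|m(c)|<\delta$. Let $(E,F)$ be a polar pair at one of the points $m(c)$.
Then the coordinates of $E$ continue to definable meromorphic functions on
$\Omega$.
\end{lemma}

\noindent{\it Proof.} By Lemma \ref{paths} and the monodromy theorem we
obtain a polar pair $\gamma(c)$ at each $m(c)$, continuous in $c$ in the
sheaf topology. This gives the meromorphic continuation of $E$.

Choose definably a chain $m(c),m_1(c),m_2(c),m_3(c)$ with $m_3(c)\in K$.
Cover $K$ by finitely many definable coordinate balls $O$, each relatively
compact in a coordinate ball $O'\subset\M^\circ$. Decompose $\Omega$ into
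finitely many cells, so that on each cell the $m_i$ are continuous and
$m_3$ takes values in one ball $O$. Fix a cell $C$.

Let $\gamma_i(c)$ be the polar pair at $m_i(c)$ obtained by continuing
$\gamma(c)$ along the chain. At each step one member of the pair is kept,
and the other is recomputed by $R$ or $R^*$. Hence $\gamma_i(c)$ does not
depend on the connecting arcs, and is continuous in $c\in C$. Every polar
pair at a point of $O'$ extends to $O'$, and $C$ is connected. Therefore
all $\gamma_3(c)$, $c\in C$, are germs of one and the same pair on $O'$.
Its coordinates are definable on $O$.

Call a family of meromorphic germs $h_c$ at the points $m_i(c)$ definable
if there is a definable function $h(c,x)$ which, for each $c$, agrees with
$h_c$ on a dense open subset of a neighborhood of $m_i(c)$. Derivatives
and field operations preserve this property. So does the transfer of a
function of $w$ between two points of a fibre of $\pi^*$. Indeed, $w$ and
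$n-1$ of the $z_j$ are local coordinates at each point, and in these
coordinates the transfer is a translation. The same applies to $\pi$.

The coordinates of $\gamma_3(c)$ form definable families. Going back along
the chain and using (R), we see that so do those of $\gamma_2(c)$,
$\gamma_1(c)$ and $\gamma(c)$. Finally, a meromorphic germ is holomorphic
with value $v$ if and only if it tends to $v$ along a dense open set. For
a definable family this is a first-order condition on $(c,v)$. Hence the
coordinates of $E$ are definable on $C$. $\square$

\section{Proof of Theorem \ref{t1}.}

By compactness it is enough to show that $f$ is definable near
$0\in\partial D$. To apply Lemma \ref{definable} we must find, for $z\in D$
near $0$, a small $w$ with $\rho(z,w)=0$. For this we blow up.

Write $\rho=\sum c_\beta(z)w^\beta$. By principalization of ideals
\cite{bm} there is a proper holomorphic map $\sigma$ from a manifold onto
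a neighborhood of $0$, biholomorphic off the common zeros of the
$c_\beta$, such that the functions $c_\beta\circ\sigma$ generate a locally
principal ideal. The set $\sigma^{-1}(0)$ is compact, so it suffices to
prove that $f\circ\sigma$ is definable near each
$\zeta_0\in\sigma^{-1}(0)$.

Let $g$ generate the ideal near $\zeta_0$. Then
$$
\tilde\rho(\zeta,w)=\rho(\sigma(\zeta),w)/g(\zeta)
$$
is holomorphic, and $\tilde\rho(\zeta_0,\cdot)\not\equiv0$. Choose a unit
vector $e$ and a small $\tau<\delta/2$ with $\tilde\rho(\zeta_0,te)\ne0$
for $|t|=\tau$. Let $W$ be a coordinate ball about $\zeta_0$, so small
that for all $\zeta\in\overline W$ and $a\in\sigma(W)$
\begin{equation}\label{small}
\tilde\rho(\zeta,\bar a+te)\ne0\ \mbox{ for }|t|=\tau,\qquad
|(\sigma(\zeta),\bar a+te)|<\delta\ \mbox{ for }|t|\le\tau .
\end{equation}

Let $G$ be a component of $W\cap\sigma^{-1}(D)$, and apply Lemma
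\ref{dich} with $X=\{g=0\}$. In case (i), $f\circ\sigma|_G$ is definable
over any smaller ball. In case (ii) consider
$$
Y=\{(\zeta,t)\in W\times\{|t|<\tau\}:\ \tilde\rho(\zeta,\bar a+te)=0\},
\qquad\iota(\zeta,t)=(\sigma(\zeta),\bar a+te).
$$
The set $Y$ contains $(\alpha,0)$, and by (\ref{small}) it is a definable
finite branched covering of $W$. Let $Y_0$ be an irreducible component
through $(\alpha,0)$. Since $\iota(\alpha,0)=(a,\bar a)$, the function
$J\circ\iota$ does not vanish identically on $Y_0$. Let $Z\subset W$ be
the union of $X$, the branch locus of $Y$, and the projection of
$Y_0\cap\{J\circ\iota=0\}$. This is a definable proper analytic subset of
$W$. Over $W\setminus Z$ the set $Y_0$ is an unbranched covering, and
$\iota$ maps it into $\M^\circ$.

Let $(E,F)$ be the polar pair at $(a,\bar a)$ given by Lemma \ref{start}.
Fix $y\in Y_0$ close to $(\alpha,0)$, lying over a point of $G\setminus Z$
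on the given side of the face. Decompose $G\setminus Z$ into finitely many
cells, and let $C$ be an open one. Since $G\setminus Z$ is connected, a
path in it joins the projection of $y$ to $C$. Lift the path to $Y_0$
starting at $y$, and continue $(E,F)$ along the image of the lift under
$\iota$ by Lemma \ref{paths}. The algebraic equations relating $f$ to the
coordinates of $E$ are preserved in this process.

The lift ends on a sheet of $Y_0$ over $C$. Through $\iota$ this sheet
defines a continuous definable map $m:\sigma(C)\to\M^\circ$ with
$\pi\circ m={\rm id}$, and $|m|<\delta$ by (\ref{small}). By Lemma
\ref{definable} the coordinates of $E$ are definable on $\sigma(C)$. Thus
on a dense open definable subset of $\sigma(C)$ each $f_j$ is a continuous
root of a monic polynomial with definable coefficients. By cell
decomposition such a root is definable. The open cells are dense in $G$,
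and $f\circ\sigma$ is continuous, so it is definable on $G$.

This proves Theorem \ref{t4} and, in view of Lemma \ref{faces}, Theorem
\ref{t1}. $\square$

\end{document}
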